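# Separating matroid configurations from the $\mathcal G$-invariant with $\log_2 n$ new elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonin and Long showed that the free cone turns nonisomorphic $n$-element matroids with the same $\mathcal G$-invariant into matroids with the same $\mathcal G$-invariant and different configurations. It adds at least $n+1$ elements. We give a construction that adds only $\log_2 n+O(\log\log n)$ elements and makes even the unlabelled lattices of cyclic flats nonisomorphic. We prove that every construction must add at least $\log_2 n-\log_2\log_2 n-O(1)$ elements. The lower bound comes from a new upper bound on the number of configurations, which is sharp up to a polylogarithmic factor in the exponent.

## 1. Introduction

Logarithms are to base 2, and $\beta_n=\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$.

The *rank sequence* of an ordering of the ground set of a matroid $M$ is the $0/1$ sequence of rank increases along it. Derksen's invariant $\mathcal G(M)$ [9] is the formal sum of the rank sequences of all orderings. A *cyclic flat* is a flat that is a union of circuits, and the cyclic flats form a lattice $\mathcal Z(M)$. The *configuration* of $M$ [10] consists of $|E(M)|$ and the abstract lattice $\mathcal Z(M)$, with each element labelled by its size and rank. Bonin and Kung [4] proved that the configuration determines $\mathcal G(M)$; see [11] for a recent refinement.

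### Previous results

The main theorem of Bonin and Long [5] states that if $M$ and $N$ are nonisomorphic loopless matroids with $\mathcal G(M)=\mathcal G(N)$, then their free $m$-cones have the same $\mathcal G$-invariant and different configurations. Thus the cone separates all members of a $\mathcal G$-equivalence class at once. The free $m$-cone of an $n$-element matroid has $(m+1)n+1\ge 2n+1$ elements.

Bonin and de Mier [7, Section 6] showed that the cone of a matroid of rank greater than two is determined by its configuration. They also obtained the separation by parallel extension of every element, which uses at least $2n$ elements. Bonin [3] gave other constructions for matroids of special forms. To my knowledge, no general construction adding fewer than $n$ elements was known, nor any unbounded lower bound on the number that must be added.

There is a corresponding counting problem. Let $c(n)$ be the number of configurations of $n$-element matroids. Let $c_{\mathcal G}(n)$ be the largest number of these that share one $\mathcal G$-invariant. Applying the cone to sparse paving matroids (see Lemma 7), and bounding $c(n)$ by the number of matroids [2], gives
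$$\tfrac n2-O(\log n)\le\log\log c_{\mathcal G}(n)\le\log\log c(n)\le n-\tfrac32\log n+O(1).$$

### New results

**Theorem 1.** *There is a constant $K$ with the following property. For all integers $n\ge4$ and $k\ge\log n+K\log\log n$, one can assign to each $n$-element matroid $M$ a matroid $R(M)$ on $n+k$ elements, without loops or coloops, so that for all $n$-element matroids $M$ and $N$:*

*(a) $M$ is isomorphic to a minor of $R(M)$;*

*(b) $\mathcal G(R(M))=\mathcal G(R(N))$ if and only if $\mathcal G(M)=\mathcal G(N)$;*

*(c) $\mathcal Z(R(M))$ and $\mathcal Z(R(N))$ are isomorphic as unlabelled lattices if and only if $M\cong N$.*

**Theorem 2.** $\log c(n)=O(2^n n^{-5/2}\log n)$.

Theorem 2 implies that the term $\log n$ in Theorem 1 is optimal, including its coefficient, even if (a) and (b) are dropped.

**Theorem 3.** *Let $k\geq 0$. Suppose that a map from loopless $n$-element matroids to matroids with at most $n+k$ elements sends nonisomorphic matroids with the same $\mathcal G$-invariant to matroids with different configurations. Then $k\ge\log n-\log\log n-O(1)$.*

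**Corollary 4.** *Both $\log\log c_{\mathcal G}(n)$ and $\log\log c(n)$ equal*
$$n-\tfrac52\log n+O(\log\log n).$$
*The same holds with unlabelled lattices of cyclic flats in place of configurations.*

**Corollary 5.** *Let $m_n$ be the number of isomorphism classes of $n$-element matroids. All but at most a fraction $1/n$ of these classes have a configuration shared by $m_n^{1-O(\log n/n)}$ classes. In particular, almost no matroid is determined by its configuration or by its $\mathcal G$-invariant.*

The smaller size in Theorem 1 has a price. The free cone is canonical and contains $M$ as a restriction, whereas $R(M)$ involves choices and contains $M$ as a minor.

Section 3 proves Theorem 2, Sections 4 and 5 prove Theorem 1, and Section 6 deduces the other statements. Section 7 answers a question left open in [5]: the $\mathcal G$-invariant is strictly stronger than the size-rank-coloop data.

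## 2. Preliminaries

We write $\operatorname{rk}$ for rank functions. The following facts about a matroid $M$ on $E$ are standard; see [6, 7]. For $X\subseteq E$,
$$\operatorname{rk}(X)=\min\{\operatorname{rk}(Z)+|X-Z|:Z\in\mathcal Z(M)\}.\tag{1}$$
The cyclic flats of $M^*$ are the complements of those of $M$. For $V\in\mathcal Z(M)$, the cyclic flats of $M|V$ are the cyclic flats of $M$ contained in $V$.

**Cyclic flat axioms** [6, 13]. A family $\mathcal Z$ of subsets of $E$, with an integer-valued function $\operatorname{rk}$, is the ranked family of cyclic flats of a matroid if and only if:

- (Z0) $\mathcal Z$ is a lattice under inclusion;
- (Z1) its least member has rank $0$;
- (Z2) $0<\operatorname{rk}Y-\operatorname{rk}X<|Y-X|$ whenever $X\subsetneq Y$;
- (Z3) $\operatorname{rk}(X\vee Y)+\operatorname{rk}(X\wedge Y)+|(X\cap Y)-(X\wedge Y)|\le\operatorname{rk}X+\operatorname{rk}Y$ for incomparable $X,Y$.

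**Shearer's inequality** [8]. If $U_1,\dots,U_j\subseteq U$ cover every point of $U$ at least $d$ times and $\mathcal F\subseteq2^U$, then $|\mathcal F|^d\le\prod_i|\{F\cap U_i:F\in\mathcal F\}|$.

The *distance* between sets of equal size is $d(X,Y)=|X-Y|$. Among the $r$-subsets of an $n$-set, a ball of radius $j$ has at most $(1+r(n-r))^j$ members, with equality for $j=1$.

The *free extension* $M^+$ of $M$ by $e$ has rank function $Y\mapsto\min\{\operatorname{rk}(Y-e)+|Y\cap\{e\}|,\operatorname{rk}E\}$. Its cyclic flats are $E\cup e$ and the members of $\mathcal Z(M)-\{E\}$. *Free coextension* is the dual operation.

**Lemma 6.** *We have $\mathcal G(M^+)=\mathcal G(N^+)$ if and only if $\mathcal G(M)=\mathcal G(N)$. The same holds for free coextension.*

*Proof.* (The "if" part is in [4].) Insert $e$ into an ordering with rank sequence $\sigma$. The new rank sequence is obtained by inserting a $1$ at that position and then changing the last $1$ to $0$. Its partial sums are at least those of $\sigma0$, and insertion at the end gives $\sigma0$.

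So $\mathcal G(M^+)$ is the image of $\mathcal G(M)$ under a linear map that sends $\sigma$ to a positive multiple of $\sigma0$ plus lexicographically larger terms. Such a map is injective. The statement for coextension follows because duality reverses and complements rank sequences. ∎

**Lemma 7.** *There are at least $2^{(1-o(1))\beta_n/n}$ pairwise nonisomorphic loopless $n$-element matroids with the same $\mathcal G$-invariant.*

*Proof.* We use the construction of Graham and Sloane [12]. Let $r=\lfloor n/2\rfloor\ge2$, and partition the $r$-subsets of $[n]$ by their sums modulo $n$. Some class has $u\ge\beta_n/n$ members, and these are at pairwise distance at least $2$.

Take any $\lfloor u/2\rfloor$ of them, with rank $r-1$, together with $\varnothing$ and $[n]$, with ranks $0$ and $r$. This family satisfies (Z0)–(Z3). The resulting matroids have the same configuration, hence the same $\mathcal G$-invariant. They lie in at least $2^u/((u+1)\,n!)$ isomorphism classes. ∎

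## 3. Counting configurations

We describe the configuration of an arbitrary matroid using $O(\beta_n\log n/n^2)$ bits. Describing a matroid by a short list of flats is a familiar idea [2]. Here we list only $O(\beta_n/n^2)$ cyclic flats. We show that those which cannot be recovered from the list fall into clusters of few types, and that the configuration depends only on how many clusters of each type there are.

Throughout this section, $n$ is large and $M$ is a matroid on $E=[n]$.

### 3.1 Narrow cyclic flats

Call $X\subseteq E$ *small* if $|X|\le n/10$, *large* if $|X|\ge9n/10$, and *central* otherwise. Call it *balanced* if $n/3\le|X|\le2n/3$. By the entropy bound for binomial sums, at most $2^{0.47n}$ sets are small, and $O(2^{0.92n})$ sets are not balanced.

Let $W$ be a balanced cyclic flat. Both $M/W$ and $(M|W)^*$ are loopless. Let $a(W)$ be the least rank of a flat of $M/W$ that omits at most $n/10$ elements of $M/W$. Define $b(W)$ in the same way for $(M|W)^*$. Such flats have more than $n/5$ elements, so $a(W),b(W)\ge1$.

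A cyclic flat $W$ is *narrow* if it is balanced and $a(W)=b(W)=1$. In that case there are a unique small set $A_W\subseteq W$ and a unique large set $B_W\supseteq W$ such that $W-A_W$ is a parallel class of $(M|W)^*$ and $B_W-W$ is a parallel class of $M/W$. Put
$$J_W=A_W\cup(E-B_W).$$
These notions are self-dual: $E-W$ is narrow in $M^*$, with small set $E-B_W$, large set $E-A_W$, and the same set $J_W$.

**Lemma 8.** *Let $W$ be narrow and $V\in\mathcal Z(M)$.*

*(i) $B_W$ is a cyclic flat of rank $\operatorname{rk}W+1$.*

*(ii) If $V\supseteq W$, then $V$ is large if and only if $V\supseteq B_W$. If $V\supseteq W$ is not large, then $V\cap B_W=W$.*

*(iii) If $V\subseteq W$, then $V$ is small if and only if $V\subseteq A_W$.*

*Proof.* Part (i) holds because $W$ is a cyclic flat and $B_W-W$ is a parallel class of $M/W$ with at least two elements.

If $V\supseteq W$, the flat $V\cap B_W$ is either $B_W$ or $W$. In the first case $V$ is large. In the second, $V$ omits more than $n/5$ elements and is not large. This proves (ii), and (iii) is dual. ∎

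For a flat $W$, let $\operatorname{sp}(W)$ be the number of spanning sets of $M|W$. Let $\operatorname{dep}_j(W)$ be the number of dependent $j$-sets of $M/W$.

**Lemma 9.** *For $j\in\{1,2\}$,*
$$\sum_{W\text{ a flat}}\operatorname{sp}(W)\operatorname{dep}_{j+1}(W)\le n^{j+1}\beta_n.$$

*Proof.* Every dependent $(j+1)$-set of $M/W$ can be written as $I\cup e$ with $|I|=j$ and $e\in\operatorname{cl}(W\cup I)-W$. So the sum is at most
$$\sum_{X\subseteq E}\ \sum_{I\subseteq E-X,\ |I|=j}\bigl(|\operatorname{cl}(X\cup I)|-|\operatorname{cl}X|\bigr)=\sum_{i=0}^{n-j}\binom ni\binom{n-i}j(\mu_{i+j}-\mu_i),$$
where $\mu_i$ is the mean size of the closure of an $i$-set. The numbers $\mu_i$ are nondecreasing and lie in $[0,n]$. Hence the right side is at most $\beta_n\binom nj\,jn\le n^{j+1}\beta_n$. ∎

**Lemma 10.** *Only $O(\beta_n/n^2)$ cyclic flats are not narrow. Also, $\sum_{W\text{ narrow}}|J_W|=O(\beta_n/n)$.*

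*Proof.* The unbalanced cyclic flats are negligible, so let $W$ be balanced. If $a(W)\ge j$, then choosing elements one at a time shows that $M/W$ has at least $(n/10)^j/j!$ independent $j$-sets. The same holds for $b(W)$ and $(M|W)^*$.

If $I$ is independent in $M/W$, then $W$ is the union of the circuits in $W\cup I$, so $W\cup I$ determines $(W,I)$. Therefore at most $6000\cdot2^n/n^3=O(\beta_n/n^2)$ balanced cyclic flats have $a(W)\ge3$. By duality, the same bound holds for $b(W)\ge3$.

Up to duality, the remaining non-narrow case is $a(W)\le2$ and $b(W)=2$. The spanning sets of $M|W$ are the complements of the independent sets of $(M|W)^*$, so $\operatorname{sp}(W)=\Omega(n^2)$. Also, $M/W$ has a flat of rank at most $2$ with more than $n/5$ elements, so $\operatorname{dep}_3(W)=\Omega(n^3)$. By Lemma 9 with $j=2$, there are $O(\beta_n/n^2)$ such $W$.

Now let $W$ be narrow. Then $\operatorname{dep}_2(W)=\Omega(n^2)$. An element of $A_W$ and an element of $W-A_W$ form an independent set of $(M|W)^*$, so $\operatorname{sp}(W)\ge|A_W|\,n/5$. Lemma 9 with $j=1$ gives $\sum_W|A_W|=O(\beta_n/n)$. Dually, $\sum_W|E-B_W|=O(\beta_n/n)$. ∎

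### 3.2 Clusters

A *cluster* is a connected component of the comparability graph on the central cyclic flats. A cluster $\mathcal K$ is *tame* if all its members are narrow and the set $J(\mathcal K)=\bigcup_{W\in\mathcal K}J_W$ is small. Otherwise it is *wild*. By Lemma 10, the number of wild clusters whose members are all narrow is at most
$$\frac{10}n\sum_{W\text{ narrow}}|J_W|=O(\beta_n/n^2).$$
Choose one representative from each such cluster.

The *sketch* of $M$ consists of $\operatorname{rk}E$ and the set of pairs $(Z,\operatorname{rk}Z)$, where $Z$ runs over these representatives and over all non-narrow cyclic flats. It lists $O(\beta_n/n^2)$ sets, including all small and all large cyclic flats. A cluster is wild exactly when it contains a listed set.

**Lemma 11.** *The sketch determines the wild clusters and the ranks of their members.*

*Proof.* Let $M$ and $M'$ have the same sketch, with rank functions $\operatorname{rk}$ and $\operatorname{rk}'$. Call a set *shared* if it is a cyclic flat of both matroids, with the same rank in both. Every listed set is shared. It suffices to show that if $V$ is central and shared, then every cyclic flat of either matroid that is comparable with $V$ is shared.

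Let $W\subseteq V$ be a cyclic flat of $M$. If $W$ is not narrow in $M$, it is shared. If it is narrow, then $B_W$ is large and hence shared, and $W=V\cap B_W$ by Lemma 8. Thus $W$ is a flat of $M'$ properly contained in the flat $B_W$, and so
$$\operatorname{rk}'W\le\operatorname{rk}'B_W-1=\operatorname{rk}W.$$
In both cases $\operatorname{rk}'W\le\operatorname{rk}W$. Applying (1) to $M|V$ gives $\operatorname{rk}'X\le\operatorname{rk}X$ for all $X\subseteq V$.

By symmetry, $M|V=M'|V$, which settles the cyclic flats below $V$. Since $M$ and $M'$ have the same rank, the same argument in their duals settles those above $V$. ∎

The *type* of a tame cluster $\mathcal K$ with $J=J(\mathcal K)$ is
$$\bigl(J,\ \{(W\cap J,\ |W|,\ \operatorname{rk}W):W\in\mathcal K\}\bigr).$$
If $W\subseteq V$ are in $\mathcal K$, then $V-W\subseteq E-B_W\subseteq J$ by Lemma 8. So $W-J$ is the same for all $W\in\mathcal K$, and $W\mapsto W\cap J$ is an order embedding of $\mathcal K$. In particular, a type contains at most $2^{n/10}$ triples.

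**Lemma 12.** *The sketch and the multiset of types of the tame clusters determine the configuration.*

*Proof.* By Lemma 11, we know all cyclic flats outside the tame clusters, with their ranks. The type of a tame cluster $\mathcal K$ gives the order on $\mathcal K$ and the sizes and ranks of its members.

A cyclic flat $Z\notin\mathcal K$ that is comparable with some $W\in\mathcal K$ is either small and below $W$, or large and above $W$. By Lemma 8, a small $Z$ is below $W$ exactly when $Z\subseteq W\cap J$. Likewise, a large $Z$ is above $W$ exactly when $E-Z\subseteq J-W$. Both conditions can be read from the type. ∎

**Lemma 13.** *Let $\mathcal K_1,\mathcal K_2$ be tame clusters of $M$ with $J(\mathcal K_1)=J(\mathcal K_2)=J$. If their types have a triple in common, then their types are equal.*

*Proof.* Let $W_1\in\mathcal K_1$ and $W_2\in\mathcal K_2$ give the common triple. Choose a permutation $\pi$ of $E$ that fixes $J$ pointwise and maps $W_1$ to $W_2$. Call $V\in\mathcal K_1$ *matched* if $\pi V\in\mathcal K_2$ and $\operatorname{rk}\pi V=\operatorname{rk}V$. Then $W_1$ is matched.

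Let $V$ be matched, and let $W\subseteq V$ be a cyclic flat. If $W$ is small, then $W\subseteq A_V\subseteq J$, so $\pi W=W$. Otherwise $W\in\mathcal K_1$ and $W=V\cap B_W$. Since $E-B_W\subseteq J$, we have $\pi B_W=B_W$. Hence $\pi W=\pi V\cap B_W$ is a flat properly contained in $B_W$.

In both cases $\operatorname{rk}\pi W\le\operatorname{rk}W$. By (1), $\operatorname{rk}\pi X\le\operatorname{rk}X$ for all $X\subseteq V$. The same argument for $\pi^{-1}$ and $\pi V$ gives the reverse inequality. So $\pi$ is an isomorphism from $M|V$ to $M|\pi V$. Dually, it is an isomorphism from $M^*|(E-V)$ to $M^*|(E-\pi V)$.

It follows that every member of $\mathcal K_1$ comparable with $V$ is matched. By connectivity, all members of $\mathcal K_1$ are matched. By symmetry, $\pi\mathcal K_1=\mathcal K_2$, and the types agree. ∎

*Proof of Theorem 2.* Apart from $\operatorname{rk}E$, a sketch is a set of at most $u=\Theta(\beta_n/n^2)$ pairs, chosen from $(n+1)2^n$ possibilities. So the number of sketches is at most
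$$(n+1)\bigl(e(n+1)2^n/u\bigr)^u=2^{O(\beta_n\log n/n^2)}.$$

By Lemma 13, at most $2^{0.47n}\cdot2^{0.1n}(n+1)^2$ distinct types occur in any one matroid. A type and its multiplicity can be written with $O(n2^{0.1n})$ bits. So the multiset of types can be written with $O(n^32^{0.67n})$ bits, which is negligible. Lemma 12 completes the proof. ∎

## 4. Two ingredients for the construction

To build $R(M)$, we freely extend and coextend $M$, which makes the rank function uniform near many sets. Near those sets we insert small trees of new cyclic flats. The shapes of the trees are visible in the lattice but do not affect the $\mathcal G$-invariant. We need enough choices of shapes to give every matroid its own lattice.

### 4.1 Few matroids have little room

For $M$ of rank $r$, let $\mathcal N(M)$ be the family of $r$-sets of rank at least $r-4$. The *room* of $M$ is $t(M)=|\mathcal N(M)|$. Taking complements shows that $t(M^*)=t(M)$. Since $\mathcal G(M)$ determines the number of subsets of each size and rank, it determines $t(M)$.

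The next lemma is a localized form of the entropy argument of Bansal, Pendavingh and van der Pol [1].

**Lemma 14.** *For $n\ge4$ and $t\geq 1$, the number of matroids on $[n]$ with room at most $t$ is at most $2^{2n+24(t/n)\log(n+1)}$.*

*Proof.* It suffices to prove the bound $2^n(n+1)^{24t/n}$ for each rank $r$. By duality, assume $r\le n/2$. The case $r\le1$ is clear, so let $r\ge2$. For a family $\mathcal A$ of $r$-sets, let $\mathcal A_j$ be the family of $r$-sets within distance $j$ of a member of $\mathcal A$.

Given $M$, let $\mathcal A$ be a maximal family of bases at pairwise distance at least $3$. Every basis lies in $\mathcal A_2$. Also $\mathcal A_4\subseteq\mathcal N(M)$, so $|\mathcal A_4|\le t$. The balls of radius $1$ about the members of $\mathcal A$ are disjoint and have at least $n$ members each, so $|\mathcal A|\le t/n$.

The basis exchange graph is connected. Therefore $\mathcal A$ is connected when members at distance at most $5$ are joined. Walking around a spanning tree shows that $\mathcal A$ is the set of terms of a sequence with $2\lfloor t/n\rfloor$ steps, each of length at most $5$. A ball of radius $5$ has at most $n^{10}$ members, so there are at most $2^nn^{20t/n}$ possibilities for $\mathcal A$.

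Fix one of them. Let $\mathcal F$ be the collection of subfamilies of $\mathcal A_2$ that are the set of bases of a matroid on $[n]$. Let $\mathcal I$ be the family of $(r-2)$-subsets of members of $\mathcal A_2$, and put $m=n-r+2$. All $\binom m2$ of the $r$-sets that contain a given $I\in\mathcal I$ lie in $\mathcal A_4$, so
$$|\mathcal I|\binom m2\le t\binom r2.$$

The families $\{X\in\mathcal A_2:X\supseteq I\}$, for $I\in\mathcal I$, cover each member of $\mathcal A_2$ exactly $\binom r2$ times. If a matroid has bases containing $I$, they correspond to the bases of a rank-$2$ matroid on $m$ elements. Recording loops and parallel classes gives at most $(m+1)^m$ possibilities for the set of such bases, including the empty one.

Shearer's inequality gives $|\mathcal F|^{\binom r2}\le(m+1)^{m|\mathcal I|}$. Hence
$$|\mathcal F|\le(m+1)^{2t/(m-1)}\le(n+1)^{4t/n}.\qquad∎$$

### 4.2 Many trees on few elements

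We first build a long path that never comes back close to itself. It is a constant-weight analogue of the classical snake-in-the-box and circuit codes.

**Lemma 15.** *Let $p\ge2$ and $g=\binom{2p}p$. For some $v=p+O(\log p)$, there are $v$-subsets $y_0,\dots,y_\ell$ of a $2v$-set, with $\ell\ge16(g-1)$, such that $d(y_i,y_{i+1})=1$ and*
$$d(y_i,y_j)\ge\min\{|i-j|,5\}\quad\text{for all }i,j.$$

*Proof.* List the $p$-subsets of $[2p]$ as $x_1,\dots,x_g$ with $d(x_i,x_{i+1})=1$. The revolving-door Gray code [14] is such a list. Choose $w=O(\log p)$ with $\binom{2w}w>(p^2+1)^6(w^2+1)^4$. By the bound on balls, we can greedily choose $w$-subsets $\theta_1,\dots,\theta_g$ of $[2w]$ so that
$$i\ne j\text{ and }d(x_i,x_j)\le6\quad\Longrightarrow\quad d(\theta_i,\theta_j)\ge5.\tag2$$

Let $v=3w+p$. Split the ground set into four *registers*, of sizes $2w,2w,2w,2p$, and put $u_i=(\theta_i,\theta_i,\theta_i,x_i)$. *Segment $i$* is a shortest path from $u_i$ to $u_{i+1}$ that exchanges one element at a time and updates the registers in the order $1,2,3,4$. It has at least $16$ steps. Concatenate the $g-1$ segments. Distances add over the registers, and the required inequality is clear for two sets on one segment.

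Suppose that $y$ is on segment $i$ and $y'$ is on segment $j\ge i+2$. Each has at most one partly updated register. So in one of the first three registers, $y$ shows some $\theta_a$ with $a\in\{i,i+1\}$ and $y'$ shows some $\theta_b$ with $b\in\{j,j+1\}$. If $d(x_a,x_b)\le6$, this register contributes at least $5$ to $d(y,y')$. Otherwise the fourth register contributes at least $7-2=5$.

Finally, suppose that $y$ is on segment $i-1$, that $y'$ is on segment $i$, and that neither is $u_i$. Let $\alpha$ be the first register in which $y$ differs from $u_i$. Let $\alpha'$ be the last register in which $y'$ differs from $u_i$.

If $\alpha'<\alpha$, then $d(y,y')=d(y,u_i)+d(u_i,y')$, which is the number of steps between them. If $\alpha\le\alpha'$, choose one of the first three registers other than $\alpha$ and $\alpha'$. According as it lies before, between or after them, $(y,y')$ shows $(\theta_i,\theta_{i+1})$, $(\theta_{i-1},\theta_{i+1})$ or $(\theta_{i-1},\theta_i)$ there. By (2), $d(y,y')\ge5$. ∎

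An *$h$-system* is a family $\mathcal C\cup\mathcal H$, where $\mathcal C$ consists of $(h-1)$-sets and $\mathcal H$ of $(h+1)$-sets, such that:

- (P1) for distinct $C,C'\in\mathcal C$, either $|C-C'|\ge3$ or $C\cup C'\in\mathcal H$;
- (P2) for distinct $H,H'\in\mathcal H$, either $|H-H'|\ge3$ or $H\cap H'\in\mathcal C$;
- (P3) for $C\in\mathcal C$ and $H\in\mathcal H$, either $|C-H|\ge2$ or $C\subset H$.

We regard it as a poset under inclusion. Its *parameters* are $|\mathcal C|$, $|\mathcal H|$ and the number of inclusions $C\subset H$.

**Lemma 16.** *Let $p\ge2$ and $g=\binom{2p}p$. For some $h=p+O(\log p)$, there are $2^g$ $h$-systems on a $2h$-set that have the same parameters and are connected and pairwise nonisomorphic as posets.*

*Proof.* Take the path from Lemma 15. Put $h=v+1$, and add two new elements $z,z'$. Since $g\ge6$, we have $\ell\ge8g+4$. Define
$$C_i=y_{2i}\quad(0\le i\le4g+2),\qquad H_i=C_i\cup C_{i+1}\quad(0\le i\le4g+1).$$
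For a $g$-subset $I$ of $\{2,4,\dots,4g\}$, let $\mathcal C$ consist of all the $C_i$. Let $\mathcal H$ consist of all the $H_i$ and the sets $H'_i=C_i\cup\{z,z'\}$ for $i\in I$.

We have $d(C_i,C_{i+1})=2$ and $d(C_i,C_j)\ge\min\{2|i-j|,5\}$. This gives (P1).

If $j\notin\{i,i+1\}$, then $C_j$ is at distance at least $4$ from $C_i$ or from $C_{i+1}$, so $|C_j-H_i|\ge2$. Also, $|C_j-H'_i|\ge2$ for $j\ne i$. This gives (P3).

For $j>i$ we have $|H_j-H_i|\ge d(C_{j+1},C_i)-2$. This is at least $3$ if $j\ge i+2$. It is at least $2$ if $j=i+1$, and then $H_i\cap H_j=C_j$. Next, $|H'_i-H'_j|\ge4$ for distinct $i,j\in I$. Lastly, $|H'_j-H_i|\ge4$ unless $j\in\{i,i+1\}$, in which case $H'_j\cap H_i=C_j$. This gives (P2).

The Hasse diagram is the path $C_0,H_0,C_1,\dots,C_{4g+2}$ with a pendant vertex at each $C_i$ with $i\in I$. So the poset is connected, and its parameters do not depend on $I$. The two ends of the path are the only minimal elements with exactly one upper cover. Hence the poset determines $I$ up to reversal. This gives at least $\frac12\binom{2g}g\ge2^g$ isomorphism types. ∎

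## 5. Proof of Theorem 1

Let $p$ be least such that
$$g=\binom{2p}p\ge100\,n\log(n+1).$$
Take $h$ and the $2^g$ systems from Lemma 16, and put $s=h+6$. Since $\binom{2j}j\ge4^j/(2j+1)$ for all $j$, we have $2s\le\log n+O(\log\log n)$.

It suffices to treat $k=2s$. For larger $k$, apply free extensions. These preserve the lattice of cyclic flats of a coloop-free matroid, and they preserve (b) by Lemma 6.

Let $M$ have rank $r$ on $E=[n]$. Let $S_0$ and $S_1$ be disjoint sets of $s$ new elements each. Put $\Omega=E\cup S_0\cup S_1$ and $\rho=r+s$.

### Step 1: a background matroid

Form $\widehat M$ from $M$ by freely coextending by the elements of $S_0$ and then freely extending by those of $S_1$. Its rank function is
$$\operatorname{rk}_{\widehat M}(Y)=\min\bigl\{|Y|,\ \operatorname{rk}_M(Y\cap E)+s+|Y\cap S_1|,\ \rho\bigr\}.\tag3$$
Its cyclic flats are $\varnothing$, $\Omega$, and the sets $Z\cup S_0$, of rank $\operatorname{rk}_MZ+s$, for $Z\in\mathcal Z(M)-\{\varnothing,E\}$. By Lemma 6, $\mathcal G(M)$ and $\mathcal G(\widehat M)$ determine each other.

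### Step 2: inserting the trees

Put $L=L(M)=\lceil t(M)/(4n^2)\rceil$. There are sets $X_1,\dots,X_L\in\mathcal N(M)$ at pairwise distance at least $3$. To see this, following [12], take a prime $q$ with $n\le q\le2n$, and colour each $r$-set $X$ by $(\sum_{x\in X}x,\sum_{x\in X}x^2)$ modulo $q$. As $q$ is odd, these two sums determine a one-element or two-element subset of $\mathbb F_q$ of given size. So distinct $r$-sets of the same colour are at distance at least $3$. Some colour occurs at least $L$ times in $\mathcal N(M)$.

Fix six-element sets $T_0\subseteq S_0$ and $T_1\subseteq S_1$. Regard the systems of Lemma 16 as systems on the $2h$-set $(S_0\cup S_1)-(T_0\cup T_1)$. Choose any $L$ of them, $\mathcal P_1,\dots,\mathcal P_L$, with repetition allowed. The *new sets* are
$$X_i\cup T_1\cup F\qquad(1\le i\le L,\ F\in\mathcal P_i).$$
They have sizes $\rho\pm1$. Since the $X_i$ are at pairwise distance at least $3$, the new sets form a $\rho$-system $\mathcal C\cup\mathcal H$. As a poset, it is the disjoint union of the $\mathcal P_i$.

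Give the members of $\mathcal C$ rank $\rho-2$ and those of $\mathcal H$ rank $\rho-1$. We check that $\mathcal Z(\widehat M)\cup\mathcal C\cup\mathcal H$ satisfies the cyclic flat axioms.

A new set contains $T_1$ and avoids $T_0$, so it is incomparable with every $Z\cup S_0$. By (P1), two members of $\mathcal C$ have at most one common upper bound other than $\Omega$, namely their union. Dually, (P2) applies to lower bounds of two members of $\mathcal H$. So the family is a lattice, and joins and meets of old sets are unchanged. This gives (Z0), and (Z1) is clear. Axiom (Z2) is immediate, since $\rho\ge6$ and $|\Omega|-\rho\ge6$.

For (Z3), first take a new set $W$, with $W\cap E=X_i$, and an old set $Z\cup S_0$. Their join is $\Omega$ and their meet is $\varnothing$. Since $X_i$ has nullity at most $4$ in $M$,
$$\rho+|W\cap(Z\cup S_0)|\le\rho+(\operatorname{rk}_MZ+4)+(s-6)\le\operatorname{rk}W+\operatorname{rk}(Z\cup S_0).$$
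By (P1)–(P3), the cases for two incomparable new sets are as follows.

| Pair | Left side of (Z3) | Right side |
|---|---|---|
| $C,C'$ with $C\cup C'\in\mathcal H$ | $(\rho-1)+(\rho-3)$ | $2\rho-4$ |
| other $C,C'$ | at most $\rho+(\rho-4)$ | $2\rho-4$ |
| $H,H'$ with $H\cap H'\in\mathcal C$ | $\rho+(\rho-2)$ | $2\rho-2$ |
| other $H,H'$ | at most $\rho+(\rho-2)$ | $2\rho-2$ |
| $C\not\subset H$ | at most $\rho+(\rho-3)$ | $2\rho-3$ |

We therefore obtain a matroid $R$ of rank $\rho$ on $\Omega$. It has no loops or coloops, because $\varnothing$ and $\Omega$ are cyclic flats.

### Step 3: the rank function, and part (a)

Let $\mathcal D_0$ be the family of $\rho$-sets that contain a member of $\mathcal C$ or lie in a member of $\mathcal H$. Put $\mathcal D=\mathcal C\cup\mathcal D_0\cup\mathcal H$.

Each $Y\in\mathcal D_0$ differs from a new set in one element. So $\operatorname{rk}_M(Y\cap E)\ge r-5$ and $|Y\cap S_1|\ge5$, and by (3), $Y$ is a basis of $\widehat M$. Hence $\operatorname{rk}_{\widehat M}Y=\min\{|Y|,\rho\}$ for all $Y\in\mathcal D$.

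For a new set $W$, the inequality $\operatorname{rk}W+|Y-W|<\min\{|Y|,\rho\}$ holds in exactly two cases:

- $W\in\mathcal C$, $W\subseteq Y$ and $|Y|\le\rho$;
- $W\in\mathcal H$, $Y\subseteq W$ and $|Y|\ge\rho$.

In both cases the two sides differ by $1$. So (1) gives
$$\operatorname{rk}_RY=\begin{cases}\operatorname{rk}_{\widehat M}Y-1&\text{if }Y\in\mathcal D,\\ \operatorname{rk}_{\widehat M}Y&\text{otherwise.}\end{cases}\tag4$$
Every member of $\mathcal D$ meets $S_1$. Therefore $R\backslash S_1/S_0=\widehat M\backslash S_1/S_0=M$, which proves (a).

### Step 4: part (b)

Take an ordering of $\Omega$, and let $Y_j$ be the set of its first $j$ elements. If $Y_\rho\notin\mathcal D_0$, then no $Y_j$ lies in $\mathcal D$, so the rank sequences in $R$ and $\widehat M$ agree.

If $Y_\rho\in\mathcal D_0$, then the rank sequence in $\widehat M$ is $1^\rho0^{|\Omega|-\rho}$. By (4), the rank sequence in $R$ is $1^{\rho-2}\,\xi\,\eta\,0^{|\Omega|-\rho-2}$, where
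$$\xi=\begin{cases}01&\text{if }Y_{\rho-1}\in\mathcal C,\\10&\text{otherwise,}\end{cases}\qquad\eta=\begin{cases}01&\text{if }Y_{\rho+1}\in\mathcal H,\\10&\text{otherwise.}\end{cases}$$

A $\rho$-set contains at most one member of $\mathcal C$ and lies in at most one member of $\mathcal H$. So $(|\Omega|-\rho+1)|\mathcal C|$ of the $\rho$-sets contain a member of $\mathcal C$, and $(\rho+1)|\mathcal H|$ lie in a member of $\mathcal H$. The number that do both is twice the number of inclusions $C\subset H$. Thus the number of orderings of each of the four kinds $(\xi,\eta)$ depends only on $|\Omega|$, $\rho$ and the parameters of $\mathcal C\cup\mathcal H$. Those parameters are $L$ times the common parameters in Lemma 16. Consequently,
$$\mathcal G(R)-\mathcal G(\widehat M)\text{ depends only on }n,\ r\text{ and }L(M).\tag5$$
Since $\mathcal G(M)$ determines $r$, $L(M)$ and $\mathcal G(\widehat M)$, it determines $\mathcal G(R)$, whatever choices were made in Step 2.

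For the converse, let $f_M(i,j)$ be the number of sets $X$ with $|X|-\operatorname{rk}X=i$ and $\operatorname{rk}E-\operatorname{rk}X=j$. Define $f_R$ and $f_{\widehat M}$ likewise. For $i,j\ge2$, equations (4) and (3) give
$$f_R(i,j)=f_{\widehat M}(i,j)=\sum_{a,b\ge0}\binom sa\binom sb f_M(i+a,j+b).$$
Here a counted set $Y$ has $a=|S_0-Y|$ and $b=|Y\cap S_1|$.

This system is unitriangular, so $\mathcal G(R)$ determines $f_M(i,j)$ for all $i,j\ge2$. It also determines $r=\rho-s$. Hence it determines $t(M)=\binom nr-\sum_{i\ge5}f_M(i,i)$, and so $L(M)$. By (5) it determines $\mathcal G(\widehat M)$, and therefore $\mathcal G(M)$. This proves (b).

### Step 5: choosing the trees, and part (c)

Removing the top and bottom of $\mathcal Z(R)$ leaves the disjoint union of $\mathcal Z(\widehat M)-\{\varnothing,\Omega\}$ and the connected posets $\mathcal P_1,\dots,\mathcal P_L$. A finite poset decomposes uniquely into connected components. So, for fixed $M$, different multisets $\{\mathcal P_1,\dots,\mathcal P_L\}$ give nonisomorphic lattices. Since $L\le2^n$, the number of multisets is at least $2^{gL}/L!\ge2^{(g-n)L}$.

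List representatives $M_1,M_2,\dots$ of the isomorphism classes of $n$-element matroids in order of nondecreasing room. Let $t=t(M_j)$ and $L=L(M_j)$, so that $L\ge1$ and $t\le4n^2L$. By Lemma 14,
$$\log j\le2n+24\frac tn\log(n+1)\le L\bigl(2n+96\,n\log(n+1)\bigr)\le(g-n)L.$$
So at least $j$ pairwise nonisomorphic lattices are available for $M_j$. Choose one that is not isomorphic to any of the lattices chosen for $M_1,\dots,M_{j-1}$. Let $R(M)$ be the corresponding matroid for every $M\cong M_j$. This proves (c) and completes the proof of Theorem 1. ∎

## 6. Optimality and counting

*Proof of Theorem 3.* The matroids of Lemma 7 must receive distinct configurations. So, by Theorem 2,
$$(1-o(1))\frac{\beta_n}n\le\log\sum_{j\le n+k}c(j)=O\bigl(2^{n+k}n^{-5/2}\log n\bigr).$$
Since $\beta_n/n=\Theta(2^nn^{-3/2})$, we get $2^k=\Omega(n/\log n)$. ∎

*Proof of Corollary 4.* The upper bounds follow from Theorem 2. For the lower bounds, let $n$ be large, and put $k=\lceil\log n+K\log\log n\rceil$ and $n'=n-k$. Apply Theorem 1 to the $n'$-element matroids of Lemma 7. This gives $n$-element matroids with one $\mathcal G$-invariant and pairwise nonisomorphic lattices of cyclic flats. The logarithm of their number is at least
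$$(1-o(1))\,\beta_{n'}/n'=\Omega\bigl(2^nn^{-5/2}(\log n)^{-K}\bigr).\qquad∎$$

*Proof of Corollary 5.* At most $m_n/n$ classes have a configuration shared by fewer than $m_n/(n\,c(n))$ classes. By Theorem 2 and Lemma 7, $\log(n\,c(n))=O(\log n/n)\cdot\log m_n$. ∎

## 7. The size-rank-coloop data

The *size-rank-coloop data* of $M$ is the multiset of triples $(|X|,\operatorname{rk}X,\text{number of coloops of }M|X)$, over all $X\subseteq E$. Bonin and Long [5, Section 5] showed that $\mathcal G(M)$ determines it, and left open whether the converse holds. It does not.

**Proposition 17.** *There are two rank-$3$ matroids on $26$ elements with the same size-rank-coloop data and different $\mathcal G$-invariants.*

*Proof.* Let $(a_i)$ and $(b_i)$ be the triples $(1,4,4)$ and $(2,2,5)$, in either order. Both triples have sum $9$ and sum of squares $33$. Take disjoint sets $P,A_1,A_2,A_3,B_1,B_2,B_3$ with $|P|=2$, $|A_i|=a_i$ and $|B_i|=b_i+2$. On their union, form the loopless rank-$3$ matroid in which $P$ is the only parallel pair, the sets $P\cup A_i$ and $B_i$ are lines, and no other three points are collinear.

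The two orders give two matroids. Only one has a $7$-element line containing $P$, so only one has the rank sequence $1\,0\,1\,0^4\,1\,0^{18}$. Hence their $\mathcal G$-invariants differ.

The lines with at least three elements are the sets $P\cup A_i$, the sets $B_i$, and the fifteen sets $P\cup e$ with $e\in B_1\cup B_2\cup B_3$. Their multiset of sizes is the same in both matroids. For each line $\Lambda\supset P$, put $\alpha_\Lambda=|\Lambda|-2$. In both matroids, $\sum\alpha_\Lambda=24$ and $\sum\alpha_\Lambda^2=48$.

Write each subset as $D\cup I$, where $I$ is its set of coloops. Equivalently, $D$ is a union of circuits and $I$ is independent in $M/D$. We count by the rank of $D$.

- If $\operatorname{rk}D=1$, then $D=P$. The numbers of sets $I$ of sizes $0,1,2$ are $1$, $24$ and $(24^2-48)/2$.
- If $\operatorname{rk}D=2$, then $D$ spans a line $\Lambda$ and has some size $j\ge3$. There are $\binom{|\Lambda|}j$ such sets $D$, less $\alpha_\Lambda$ when $j=3$ and $P\subset\Lambda$. The set $I$ is empty or is one of $26-|\Lambda|$ singletons. So the totals depend only on the line sizes, on $\sum\alpha_\Lambda$, and on $\sum\alpha_\Lambda(24-\alpha_\Lambda)$.
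- Every remaining subset is either independent, of size at most $3$, or spanning and coloop-free, of size at least $4$. Its size therefore determines its triple, and the number of each size follows by subtraction.

All these counts agree for the two matroids. ∎
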